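\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theor}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\cH}{{\cal H}}
\newcommand{\cU}{{\cal U}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\De}{\Delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\pf}[1][Proof]{\medskip\noindent{\bf #1 :}\ }
\newcommand{\eop}{\hfill\rule{.6em}{.6em}\par\medskip}

\begin{document}

\title{Bosonic Thermodynamic Limit\\ without Small Coupling or Decay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct the infinite volume limit of the $\phi^4$ theory with cutoffs
for every coupling in the cut complex plane. The covariance need only be
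bounded, as a kernel and as an operator. The two-point function is a
Stieltjes function of the coupling, so its perturbation series is Pad\'e and
Borel summable at all positive couplings. For even interactions of higher
degree the limit exists on the whole range of uniform convexity if the
covariance decays, and at weak coupling if it is only regular.
Counterexamples show that the quartic result is sharp.
\end{abstract}

\section{Introduction}

The thermodynamic limit of a Bosonic field theory is usually obtained by
expanding around the Gaussian measure. This requires a small coupling and,
as a rule, a summable covariance. Abdesselam, Magnen and Rivasseau [1] merged
the cluster and Mayer expansions into one. Their Theorem 1 gives the limit
for a stable polynomial, a smooth rapidly decreasing covariance, and a
coupling below some unspecified constant. We ask how much of these
restrictions is really needed.

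The closest later work is the loop vertex expansion of Magnen and Rivasseau
[2], which treats $\phi^4$ at small complex coupling. Its main estimate uses
only operator norms, and so already indicates that decay is inessential in
that case. The method has been extended to higher degrees in dimension zero
[3], and to large couplings for a quartic matrix model [4]. Clustering bounds
for finite range lattice models in several perturbative regimes are proved in
[5]. The prototype of a global result is older: Loeffel, Martin, Simon and
Wightman [6] proved that Pad\'e approximants converge for the anharmonic
oscillator with one degree of freedom. For lattice $\phi^4$ such approximants
have been studied numerically [7]. We know of no earlier proof of cut plane
analyticity, or of Pad\'e summability, for a general covariance.

We prove both, by a maximum principle for the intermediate field. When one
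quartic vertex is added, every expectation stays in the convex hull of its
values for complex Gaussian measures. Nothing is lost in this step, so the
number and the strength of the vertices do not matter. The scheme of
preserving a zero-free half-plane step by step is modelled on Lieb and Sokal
[8], and the differential operator we use is the generator of the complex
Langevin equation [9].

It is natural to hope for the same theorem for every convex even polynomial.
We show that this is false already for $\phi^6$. In higher degree we prove
instead that either one of the two restrictions of [1] can be removed.

\section{The Model}

Let $C(x,y)$ be a continuous real covariance on $\RR^d$, not necessarily
translation invariant. Our standing assumption is
\begin{equation}\label{H}
c_0=\sup_x C(x,x)<\infty,\qquad c_1=\|C\|_{L^2\to L^2}<\infty .
\end{equation}
In the invariant case this means $\hat C\in L^1\cap L^\infty$. Write
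$C(x,y)=(e_x,e_y)$ with $e_x$ in a separable real Hilbert space $\cH$. The
Gaussian measure $d\mu_C$ is then the law of $\phi(x)=\phi(e_x)$, where
$\phi(f)$, $f\in\cH$, is the centered Gaussian process with covariance
$(f,g)$. With $\pi_x=(e_x,\cdot\,)\,e_x$ we have
\begin{equation}\label{B}
\|\pi_x\|\le c_0,\qquad 0\le B_\La:=\int_\La\pi_x\,dx\le c_1 .
\end{equation}

Let $P$ be a real polynomial of degree $2m$ with positive leading
coefficient. For a bounded measurable set $\La$ we put
\begin{equation}
Z(\La)=\int d\mu_C\,e^{-\la\int_\La P(\phi(x))dx},\qquad
\langle O\rangle_\La=\frac1{Z(\La)}\int d\mu_C\,O\,e^{-\la\int_\La P(\phi(x))dx},
\end{equation}
and $S_\La(x_1,\dots,x_n)=\langle\phi(x_1)\cdots\phi(x_n)\rangle_\La$. The
limit $\La\nearrow\RR^d$ is taken along arbitrary sequences which eventually
contain every ball, and is denoted by $S$ or $\langle\cdot\rangle$. The
action is uniformly convex for $0\le\la<\la_c$, where
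\begin{equation}
\la_c=\frac1{\kappa c_1}\in\,]0,\infty],\qquad \kappa=\max(0,-\min P'').
\end{equation}
We let $\cU=\{\la\in\mathbb C:\ 0<|\la|<\la_c,\ |\arg\la|<\pi\}$. For convex
$P$ this is the whole cut plane. The letter $K$ stands for constants
independent of $\La$.

\begin{theor}
Let $P(x)=x^4+bx^2$ with $b\in\RR$. Then $Z(\La)$ and $S_\La$ extend
holomorphically to $\cU$, where $Z(\La)\neq0$ and
\begin{equation}\label{bound}
|S_\La(x_1,\dots,x_n)|\le(n-1)!!
\left(\frac{c_0}{(1-|\la|/\la_c)\cos(\frac12\arg\la)}\right)^{n/2}.
\end{equation}
The limit $S=\lim_{\La\nearrow\RR^d}S_\La$ exists, locally uniformly on $\cU$.
\end{theor}

\begin{theor}
Let $P(x)=x^4$ and $f\in\cH$. There is a positive measure $\rho_f$ on
$[0,\infty[$ such that, on the cut plane,
\begin{equation}\label{st}
\langle\phi(f)^2\rangle=\int\frac{d\rho_f(t)}{1+\la t},\qquad
a_n:=\int t^n d\rho_f\le\|f\|^2(4n+1)(16c_0c_1)^n\,n!\ ,
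\end{equation}
and $\sum a_n(-\la)^n$ is the infinite volume perturbation series. If $C$ is
translation invariant, $S(0,0,0,0)$ also has such a representation, with
moments at most $K^{n+1}n!$, and it is the $\la$-derivative of
$\lim(-|\La|^{-1}\log Z(\La))$ along cubes.
\end{theor}

For a Stieltjes series with $\sum a_n^{-1/2n}=\infty$, the Pad\'e approximants
$[N-1/N]$ and $[N/N]$ converge to the function on the cut plane, and enclose
it on the positive axis [10, Ch.~5]. Theorem 2 therefore gives Pad\'e
summability. It also shows that the Borel transform $\int e^{-ut}d\rho_f(t)$
is holomorphic for $\re u>-1/(16c_0c_1)$ and bounded for $\re u\ge0$, so the
Borel sum is correct for every $\la>0$.

For general $P$ we use one of two conditions, of decay or of regularity:
\begin{itemize}
\item[(D)] $|C(x,y)|\le\omega(x-y)$, with $\int(1+|x|)^\gamma\omega(x)dx<\infty$
for some $\gamma\in\,]0,1]$.
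\item[(S)] $(g,Cg)_{L^2}\le K\|g\|_{H^{-r}}^2$, with $r=(2m+4)d$.
\end{itemize}
The covariances of [1] decay rapidly and have bounded derivatives, hence are
Schwartz functions, and satisfy both. The sharp cutoff
$\hat C(p)=1_{|p|\le1}/(p^2+1)$ satisfies (S) but is not integrable.

\begin{theor}
{\rm(a)} Assume {\rm(D)}. If $P$ is even, $S$ exists for all
$\la\in[0,\la_c[$. For any $P$, it exists for small $\la\ge0$.

{\rm(b)} Assume {\rm(S)}, let $P$ be even, and let $\La$ run over finite
unions of unit lattice cubes. For each $\delta>0$ there is $\la_0>0$ such
that, for $0<|\la|<\la_0$ and $|\arg\la|<\frac\pi2-\delta$, $Z(\La)\ne0$ and
$S$ exists and is holomorphic in $\la$.
\end{theor}

Part (a) contains Theorem 1 of [1]. The last theorem shows that the range,
the degree, the bound on $c_1$ and the parity in our Theorem 1 are all needed.

\begin{theor}
In each of the following cases there is a smooth covariance with
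$c_0<\infty$ for which $S_\La$ fails to converge along cubes.
\begin{itemize}
\item[\rm(a)] $P=x^4-x^2/2$, any given $\la>1$, and $c_1\le1$.
\item[\rm(b)] $P=x^6$, $\la=1$, and $C$ satisfies {\rm(\ref{H})} and {\rm(S)}.
\item[\rm(c)] $P=x^4$, $\la=1$, and $c_1=\infty$.
\item[\rm(d)] $P=x^2+2x$, any given $\la>0$, and $C$ is translation invariant
with $0\le\hat C\le1_{|p|\le1}$.
\end{itemize}
Moreover, for $P=x^4-x^2/2$ and translation invariant Schwartz covariances
with $c_1=1$, zeros of $Z(\La)$ occur arbitrarily close to $\la_c=1$.
\end{theor}

The examples (a)--(c) are not translation invariant. We do not decide whether
invariant ones exist, nor what happens at $\la=\la_c$. For polynomials which
are not even we obtain only small couplings.

\section{The maximum principle}

The quartic case rests on a lemma in one complex variable.

\begin{lemma}
Let $w$ and $f$ be holomorphic on a half-plane $\re z>-\ep_0$, $\ep_0>0$,
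with $w$ zero-free. Suppose that on $\re z\ge0$ the functions $u=-w'/w$ and
$f$ are bounded, with $\re u\ge0$ and $\re f\ge1$. Then
$$\int_\RR e^{-y^2/2}\,w(iy)f(iy)\,dy\neq0 .$$
\end{lemma}

\pf Take $A>\sup_{\re z\ge0}|u|$ and work in the strip $z=x+iy$,
$0\le x\le A$. The function $W=e^{z^2/2}w$ satisfies $W'/W=z-u$. Hence, for
$t\ge0$,
\begin{equation}\label{W}
|W(z\pm it)/W(z)|\le e^{\mp yt-t^2/2+At},
\end{equation}
and $W\to0$ uniformly at both ends of the strip. Suppose that the integral
vanishes. By Cauchy's theorem, $Wf$ then has a primitive $\Phi$ which tends to
zero at both ends. Compute $\Phi(z)$ along the vertical half-line going up if
$y\ge0$, and down if $y\le0$. By (\ref{W}), $v=\Phi/W$ is bounded, and it
solves $v'+(z-u)v=f$.

Let $g$ be a primitive of $v$. The real operator
$${\cal L}=-\partial_y^2+(x-\re u)\,\partial_x+(y-\im u)\,\partial_y$$
acts on holomorphic functions as $g\mapsto g''+(z-u)g'$, so
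${\cal L}\re g=\re f\ge1$. Also ${\cal L}y^2\ge-2-A^2/2$. For small $\ep>0$ the
function $G=\re g+\ep y^2$ thus has ${\cal L}G>0$.

Since $g$ grows at most linearly, $G$ attains its minimum on the strip. At
that point $\partial_yG=0$ and $\partial_y^2G\ge0$. Moreover
$(x-\re u)\partial_xG\le0$. Indeed $\partial_xG=0$ in the interior; at $x=0$ we
have $\partial_xG\ge0$ and $x-\re u\le0$; and at $x=A$ both signs are
reversed. So ${\cal L}G\le0$ there, a contradiction.\eop

Let $q_1,q_2,\dots$ be nonnegative real quadratic forms on $\RR^N$. For a
complex symmetric matrix $M$ with $\re M>0$ and a polynomial $O$, define
$$[O]_k(M)=\int_{\RR^N}O(\eta)\exp\Big(-\frac12\eta\cdot M\eta
-\frac12\sum_{j\le k}q_j(\eta)^2\Big)d\eta,\qquad
\langle O\rangle_k=\frac{[O]_k}{[1]_k}.$$
The value $\langle O\rangle_0(M)$ is the Wick sum with covariance $M^{-1}$. If
$\re M\ge\mu>0$, then $\|M^{-1}\|\le1/\mu$ and $\re M^{-1}\ge0$. Consequently
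$${\cal K}_O(M)=\overline{\rm conv}\,\{\langle O\rangle_0(M'):\ \re M'\ge\re M\}$$
is compact. It lies in the closed right half-plane when $O$ is a nonnegative
quadratic form.

\begin{prop}
For all $k$, $M$ and $O$, we have $[1]_k(M)\ne0$ and
$\langle O\rangle_k(M)\in{\cal K}_O(M)$.
\end{prop}

\pf This is clear for $k=0$. Assume it for $k$, and write
$q=q_{k+1}=\frac12\eta\cdot Q\eta$. Put $w(z)=[1]_k(M+zQ)$ and
$g(z)=\langle O\rangle_k(M+zQ)$. Since $e^{-q^2/2}$ is the Gaussian average of
$e^{-iyq}$,
$$[O]_{k+1}(M)=\frac1{\sqrt{2\pi}}\int e^{-y^2/2}w(iy)g(iy)\,dy .$$
For $\re z\ge0$ the induction hypothesis gives $g(z)\in{\cal K}_O(M)$ and
$$-w'(z)/w(z)=\langle q\rangle_k(M+zQ)\in{\cal K}_q(M).$$
So Lemma 1 applies to $w$. Taking $f=1$ we get $[1]_{k+1}\neq0$. Suppose that
$\zeta=\langle O\rangle_{k+1}(M)$ were outside ${\cal K}_O(M)$. By separation,
some complex multiple $f$ of $g-\zeta$ would have $\re f\ge1$. Its integral is
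zero by the definition of $\zeta$, contradicting Lemma 1.\eop

\begin{lemma}
Let $P=x^4+bx^2$. Then $Z(\La)$ and
$\langle\phi(f_1)\cdots\phi(f_n)\rangle_\La$ extend holomorphically to $\cU$,
and $Z(\La)\ne0$ there. The bound {\rm(\ref{bound})} holds with $c_0^{n/2}$
replaced by $\prod\|f_i\|$, and
\begin{equation}\label{pos}
\re\big(\sqrt\la\,\langle\phi(f)^2\rangle_\La\big)\ge0 .
\end{equation}
\end{lemma}

\pf Replace $\int_\La$ by a Riemann sum with points $x_j$ and weights $w_j>0$.
Everything then depends on a standard Gaussian vector $\xi$ in a finite
dimensional subspace of $\cH$. For $\la>0$ the substitution
$\xi=\la^{-1/4}\eta$ gives the integral of Proposition 1, with
$$q_j=\sqrt{2w_j}\,(e_{x_j},\eta)^2,\qquad
M=\la^{-1/2}+2b\la^{1/2}B,\qquad B=\sum w_j\pi_{x_j}.$$
For complex $\la$ we have
$\re M=|\la|^{-1/2}\cos(\frac12\arg\la)(1+2b|\la|B)$. As the mesh tends to
zero, $B\to B_\La$ in norm, and $1+2b|\la|B_\La\ge1-|\la|/\la_c$ by (\ref{B}).

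On any compact subset of $\cU$, Proposition 1 therefore gives all the
assertions for fine Riemann sums, up to a factor $1+o(1)$ in the bound. In
particular it bounds
$\partial_\la\log Z=-\sum w_j\langle P(\phi(x_j))\rangle$. For $\la>0$ the
approximations converge, because the Riemann sums converge in $L^2(d\mu_C)$
and are uniformly bounded below. We conclude by Vitali's theorem, applied to
the expectations and to $\log Z$.\eop

\section{The uniform estimates}

To remove the volume cutoff we turn (\ref{pos}) into a moment problem.

\begin{lemma}
For $P=x^4$ we have
$\langle\phi(f)^2\rangle_\La=\int(1+\la t)^{-1}d\rho_{f,\La}(t)$, with a
positive measure of mass $\|f\|^2$ on $[0,\infty[$. Its $n$-th moment is the
coefficient of $(-\la)^n$ in perturbation theory.
\end{lemma}

\pf Call the left side $s(\la)$. By (\ref{pos}), $\zeta s(\zeta^2)$ has
nonnegative real part for $\re\zeta>0$, and it is real on the real axis. Its
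Herglotz representation thus has a symmetric measure, and reads
$$\zeta s(\zeta^2)=c\zeta+\int_{[0,\infty[}\frac{\zeta\,d\sigma(y)}{\zeta^2+y},
\qquad c\ge0,\ \sigma\ge0 .$$
Since $s(0^+)=\|f\|^2$ is finite, $\sigma$ has no atom at zero. Take for
$\rho_{f,\La}$ the image of $d\sigma(y)/y$ under $t=1/y$, plus $c\delta_0$.
As $s$ is smooth on $[0,\infty[$, monotone convergence identifies the moments
with its Taylor coefficients.\eop

We need a slightly more general covariance. Let $T_\La\ge\theta>0$ be
uniformly bounded operators on $\cH$ converging strongly as
$\La\nearrow\RR^d$. Lemma 3 applies with $e_x$ and $f$ replaced by
$T_\La^{-1/2}e_x$ and $T_\La^{-1/2}f$. Let $a_{n,\La}$ be the resulting
moments. The device in the next proof is borrowed from the operator Khintchine
inequality of Buchholz [11].

\begin{lemma}
Each $a_{n,\La}$ converges as $\La\nearrow\RR^d$, and
$$a_{n,\La}\le\theta^{-2n-1}\|f\|^2(4n+1)(16c_0c_1)^n\,n!\ .$$
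\end{lemma}

\pf The number $n!\,a_{n,\La}$ is a sum over connected Wick pairings of $n$
quartic vertices and one bivalent vertex $\phi(f)^2$. There are at most
$(4n+1)!!\le(4n+1)16^nn!^2$ of them. All degrees are even, so each graph has
an Euler circuit starting at the bivalent vertex. Its amplitude is therefore
$$\int_{\La^n}dx\ \big(f,\,T_\La^{-1}\pi_{x_{v_1}}T_\La^{-1}\cdots
\pi_{x_{v_{2n}}}T_\La^{-1}f\big),$$
where each label $1,\dots,n$ occurs twice among the $v_i$.

Define $R:\cH\to L^2(\RR^d;\cH)$ by $(Rg)(x)=\pi_xg$. By (\ref{B}),
$\|R\|^2\le c_0c_1$. Read the product from right to left. The first occurrence
of a label $v$ is the operator $1_\La R$, which creates the variable $x_v$.
The second is $R^*1_\La$, which integrates it out. Both act as the identity in
the other variables present. The amplitude is thus a matrix element of a
product of $2n$ such operators and $2n+1$ factors $T_\La^{-1}$. This gives the
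bound. All factors are uniformly bounded and converge strongly, which gives
the limit.\eop

Moments of size $K^{n+1}n!$ determine a measure. Hence the measures of Lemma 3
converge weakly, and so do their Stieltjes transforms.

\pf[Proof of Theorem 1] Fix $\la_1\in\,]0,\la_c[$, $f\in\cH$ and $s\ge0$.
Absorbing $\exp(-\la_1b\int_\La\phi^2-\frac s2\phi(f)^2)$ into the Gaussian
measure produces the covariance given by
$$T_\La=1+2\la_1bB_\La+s\,(f,\cdot\,)f\ \ge\ 1-\la_1/\la_c ,$$
and these operators converge strongly. The remaining interaction is purely
quartic. By Lemmas 3 and 4, the expectation $E_\La(s)$ of $\phi(f)^2$ in this
model, at coupling $\la_1$, is bounded and converges. Therefore, at
$\la=\la_1$,
$$\langle e^{-s\phi(f)^2/2}\rangle_\La=\exp\Big(-\frac12\int_0^sE_\La(s')ds'\Big)$$
converges for every $s\ge0$. The moments of $\phi(f)$ are uniformly bounded by
Lemma 2, so the even ones converge. The odd ones vanish. By polarization all
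$S_\La$ converge at $\la_1$. Lemma 2 and Vitali's theorem complete the
proof.\eop

\pf[Proof of Theorem 2] Formula (\ref{st}) is the case $T_\La=1$ of the two
lemmas. Next let $V=\int_\La\phi^4$ and let $(f_i)$ be an orthonormal basis of
$\cH$. Gaussian integration by parts gives
$$\langle V\rangle_\La=\frac1{4\la}\sum_i\big(1-\langle\phi(f_i)^2\rangle_\La\big)
=\int\frac{d\nu_\La(t)}{1+\la t},\qquad
d\nu_\La=\frac t4\sum_id\rho_{f_i,\La}.$$
The moments of $\nu_\La$ are sums of graphs with a marked quartic vertex at
some $x\in\La$. An Euler circuit starting at $x$ passes through it once more,
which inserts a factor $\pi_x$. The proof of Lemma 4 thus bounds the moments
by $|\La|K^{n+1}n!$, and shows convergence of each graph at fixed $x$.

These limits, like that of Theorem 1, hold along every sequence
$\La\nearrow\RR^d$. For invariant $C$ we may therefore average them over $x$
in a large cube. Hence $\nu_\La/|\La|$ converges with all its moments, and
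$|\La|^{-1}\langle V\rangle_\La\to S(0,0,0,0)$. Finally
$\langle V\rangle_\La=-\partial_\la\log Z(\La)$.\eop

The same formula gives
$Z(\La)=\exp(-\int t^{-1}\log(1+\la t)\,d\nu_\La)$, so the law of
$\int_\La\phi^4$ is a generalized gamma convolution. The related problem of
powers of a single such variable is treated in the preprints [12].

\section{The convex range}

We now prove Theorem 3(a). Coupling two Langevin dynamics is a standard tool
for convex actions, see [13]. The additional point here is to localize it when
the covariance has no usable inverse.

We may replace $e_x$ by its projection on a finite dimensional subspace of
$\cH$. This does not increase $c_0$ or $c_1$. The new covariance $\tilde C$
and the Schwinger functions converge uniformly on compact sets as the subspace
grows. In finite dimension the action
$U_\La(\xi)=\frac12|\xi|^2+\la\int_\La P((e_x,\xi))dx$ has Hessian at least
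$\theta=1-\la/\la_c$. By the Brascamp--Lieb inequality [14], the centered
absolute moments of $\phi(x)$ are at most those of a Gaussian of variance
$c_0/\theta$. This bound passes to the limit.

If $P$ is even, the mean is zero. Otherwise we use
$S_\La(x)=-\la\int_\La C(x,y)\langle P'(\phi(y))\rangle_\La dy$. For
$\la\le\min(1,\la_c/2)$, the number $\mu=\sup_\La|S_\La(x)|$ then obeys
$\mu\le K\la(1+\mu^{2m-1})$. It is continuous in $\la$ and vanishes at zero,
so $\mu\le1$ for $\la<1/(2K)$. In both cases all moments of $\phi(x)$,
$x\in\La$, are uniformly bounded.

Take a sequence of pairs $\La,\La'\nearrow\RR^d$. For each pair choose the
subspace so large that the moment bounds persist, the errors in $S_\La$ and
$S_{\La'}$ are $o(1)$, and
$|\La\cup\La'|\sup_{(\La\cup\La')^2}|\tilde C-C|=o(1)$. Drive the equations
$d\xi=-\nabla U_\La\,dt+\sqrt2\,dW$ and $d\xi'=-\nabla U_{\La'}\,dt+\sqrt2\,dW$
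by the same Brownian motion. Both flows are contractions, so there is a
jointly stationary solution. Its fields $\phi,\phi'$ have the two interacting
laws. Put
$$\delta=\phi-\phi',\qquad u=\la\big(1_\La P'(\phi)-1_{\La'}P'(\phi')\big),
\qquad \eta_t=\int_{-\infty}^te^{s-t}u_s\,ds .$$
Subtracting the equations gives $\delta=-\tilde C\eta$. Let $\alpha(x)$ and
$\beta(x)$ be the root mean squares of $\delta(x)$ and $u(x)$. Then $\beta$ is
bounded, and it also bounds the root mean square of $\eta$. Fix
$0<\ep<\gamma/d$. By H\"older's inequality and the moment bounds,
\begin{equation}\label{hol}
\alpha+\beta\le K\alpha^{1-\ep}\quad\hbox{on }\La\cap\La' .
\end{equation}

Let $Q(z,L)$ be the cube of center $z$ and side $L$. Take $0\le\chi\le1$ equal
to one on $Q(z,L)$, supported in $Q(z,2L)$, and with Lipschitz constant $K/L$.
Eventually its support lies in $\La\cap\La'$. Write, in $L^2(\RR^d)$,
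$${\cal E}=(\chi\eta,\tilde C\chi\eta),\qquad
v=\tilde C\chi\eta=-\chi\delta+R,\qquad R=[\tilde C,\chi]\eta .$$
We have $\frac12\dot{\cal E}=-{\cal E}+(\chi u,v)$, and
$u\delta\ge-\la\kappa\delta^2$ on the support of $\chi$. By stationarity,
$$\EE{\cal E}\le\la\kappa\,\EE\|\chi\delta\|^2+\EE(\chi u,R).$$
On the other hand
$c_1{\cal E}\ge\|v\|^2\ge\|\chi\delta\|^2-2(\chi\delta,R)$. Combining these
and using $|\chi(x)-\chi(y)|\le K(|x-y|/L)^\gamma$, we find
\begin{align*}
\theta\int\chi^2\alpha^2&\le\EE\big(\chi(2\delta+c_1u),R\big)\\
&\le KL^{-\gamma}\int dy\,|y|^\gamma\omega(y)\int_{Q(z,2L)}dx\,
(\alpha+\beta)(x)\,\beta(x-y)+o(1).
\end{align*}

Let $N_L=\sup_z\limsup L^{-d}\int_{Q(z,L)}\alpha^2$, the upper limit being
along our sequence. For each $y$, the Schwarz and Jensen inequalities and
(\ref{hol}) bound the upper limit of the inner integral by
$KL^dN_L^{1-\ep}$. Fatou's lemma gives $N_L\le KL^{-\gamma}N_L^{1-\ep}$, with
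$K$ independent of $L$. Hence $L^dN_L\le KL^{d-\gamma/\ep}$, which tends to
zero as $L\to\infty$.

It follows that $\alpha$ and $\beta$ tend to zero locally in $L^2$. Then
$\alpha(x)\le\int\omega(x-y)\beta(y)dy+o(1)\to0$ at every point. With the
moment bounds this gives $S_\La-S_{\La'}\to0$, and proves Theorem 3(a).\eop

\section{The expansion}

We turn to Theorem 3(b). The weight of each cube will be written as a
superposition of Gaussian weights, as is done for a single spin in [15]. A
discrete form of Proposition 1 then applies. Throughout, $|\la|\le1$ and
$|\arg\la|\le\frac\pi2-\delta$.

Put $\beta=2m+4$. For each unit cube $\De$, multiply $\phi$ by a fixed smooth
bump equal to one on $\De$, and expand the product in real Fourier series on
the concentric cube of side 3. Order the modes by frequency, and let
$y_j^\De$ be $cj^\beta$ times the $j$-th coefficient. The $j$-th frequency is
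of order $j^{1/d}$. By duality, (S) says that $x\mapsto(e_x,f)$ has $H^r$ norm
at most $K\|f\|$. So for small $c>0$ the covariance of the whole family
$(y_j^\De)$ is at most the identity. On $\De$ we have
$$\phi=\sum_jy_j^\De\psi_j,\qquad\|\psi_j\|_\infty\le Kj^{-\beta}.$$
For the moment we keep only the modes $j\le J$; all bounds will be uniform in
$J$. Let $V(y)=\int_\De P(\sum y_j\psi_j)$ and $F=e^{-\la V}$. Set $\ep=1/20$
and $q={\rm diag}(j^{-4})$.

\begin{lemma}
There is a complex measure $\nu$ on the matrices $A=-\ep q+z\,vv^T$, with $v$
a real unit vector and $\re z=-\ep$, such that
$$F(y)=1+\int e^{-y\cdot Ay/2}\,d\nu ,$$
and $\int(1+|z|)^3d|\nu|\to0$ as $\la\to0$, uniformly in $J$.
\end{lemma}

\pf We use the Banach algebra of functions $h(y)=\int e^{ik\cdot y}d\mu(k)$ on
$\RR^J$, with norm $\|h\|=\int(1+|k|)^{10}d|\mu|$. For a function of $n$ of
the variables,
\begin{equation}\label{wie}
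\|h\|\le K^n\max_{\alpha_1,\dots,\alpha_n\le12}\|\partial^\alpha h\|_{L^1(\RR^n)} .
\end{equation}
Let $E=\prod E_j$, with $E_j=e^{-\ep j^{-4}y_j^2/2}$. We first show that
$\|(F-1)E\|\to0$.

Let $\chi$ be smooth, equal to one on $[-1,1]$ and supported in $[-2,2]$. For
an integer $R\ge1$ put $\chi_{j,R}=\chi(y_j/j^3R)$. We have
$\|E_j\|\le1+Kj^{-2}$ and, by (\ref{wie}),
$\|(1-\chi_{j,R})E_j\|\le Ke^{-j^2R^2/K}$. Thus $X_R=\prod\chi_{j,R}E_j$
satisfies $\|X_R-E\|\le Ke^{-R^2/K}$. With $X_0=0$ and $D_R=X_R-X_{R-1}$,
$$E=\sum_RD_R,\qquad\|D_R\|\le Ke^{-R^2/K},$$
and $D_R$ is supported where all $|y_j|\le2j^3R$. On that set $y_j$ equals
$\theta_j=y_j\chi_{j,2R}$. By scaling, $\|\theta_j\|\le Kj^3R$, whence
$\|V(\theta)\|\le KR^{2m}$ and
\begin{equation}\label{small}
\|(F-1)D_R\|\le K\big(e^{K|\la|R^{2m}}-1\big).
\end{equation}

We also need a bound summable in $R$. Let $V_R$ be $V$ with the variables
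$j>R$ set to zero. Then
$$FD_R=\Big(e^{-\la V_R(y)}\prod_{j\le R}\chi_{j,2R}\Big)\,
e^{-\la(V-V_R)(\theta)}\,D_R .$$
Here $\|(V-V_R)(\theta)\|\le KR^{2m}\sum_{j>R}j^{3-\beta}\le K$. In our sector,
$\re\la P(a+a')\ge-K$ for real $a$ and bounded complex $a'$. So
$|e^{-\la V_R}|\le K$ on the unit polydisc around any real point. Cauchy's
estimates and (\ref{wie}) bound the norm of the first factor by $(KR^4)^R$.
Therefore $\|(F-1)D_R\|\le Ke^{KR\log2R-R^2/K}$. Together with (\ref{small})
and dominated convergence, this proves $\|(F-1)E\|\to0$.

Since $P$ is even, we obtain $F-1=E^{-1}\int\cos(k\cdot y)\,d\mu(k)$, with
$\mu$ of small norm. Write $k=\tau v$ with $\tau=|k|$. Let $\tilde\chi$ be
smooth, equal to one on $[0,\infty[$ and to zero on $]-\infty,-1]$. All
derivatives of the entire function $\cos\sqrt s$ are bounded on $[-1,\infty[$.
Hence the derivatives of order at most five of
$$s\mapsto\cos(\tau\sqrt s)\,e^{-\ep s/2}\,\tilde\chi((1+\tau^2)s)$$
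have $L^1$ norm at most $K(1+\tau)^{10}$. Fourier inversion at
$s=(v\cdot y)^2$ gives
$$\cos(k\cdot y)=\int_{\re z=-\ep}e^{-z(v\cdot y)^2/2}d\nu_\tau(z),\qquad
\int(1+|z|)^3d|\nu_\tau|\le K(1+\tau)^{10}.$$
Integrating against $\mu$ proves the lemma.\eop

Let $O=\phi(x_1)\cdots\phi(x_n)$. For finitely supported complex $t=(t_\De)$,
put
$$S(t)=\frac{\int d\mu_C\,O\prod_\De\big(1+t_\De(F(y^\De)-1)\big)}
{\int d\mu_C\prod_\De\big(1+t_\De(F(y^\De)-1)\big)} .$$
The next proof adds one cube at a time, in the manner of Dobrushin [16].

\begin{lemma}
For small $|\la|$ and $\sup|t_\De|<2$, the denominator does not vanish and
$|S(t)|\le(n-1)!!\,(2c_0)^{n/2}$.
\end{lemma}

\pf Write $y^\De=Y_\De\xi$ for the finitely many cubes involved, with $\xi$ a
finite dimensional standard Gaussian vector which also determines $O$. Then
$\sum Y_\De^TY_\De\le1$. Let each $A_\De$ range over the complex symmetric
matrices with $\re A_\De>-\frac12$. The matrix
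$M=1+\sum Y_\De^TA_\De Y_\De$ has $\re M\ge\frac12$, so $\|M^{-1}\|\le2$. The
Gaussian expectation of $\exp(-\frac12\sum y^\De\cdot A_\De y^\De)$ is
$w=(\det M)^{-1/2}$, a bounded holomorphic function. Inserting $O$ multiplies
it by a Wick sum $g_O$, with $|g_O|\le(n-1)!!(2c_0)^{n/2}$.

We need two estimates for $A=-\ep q+zvv^T$ as in Lemma 5. The first is
\begin{equation}\label{ratio}
\big|w|_{A_\De=A}\big/w|_{A_\De=0}\big|\le K(1+|z|)^{1/2},
\end{equation}
uniformly in the other variables. Indeed, switching on $-\ep q$ changes
$\log\det M$ by at most $2\ep\operatorname{Tr}q$. Adding the rank one term
then changes $M'$ into $M''=M'+zaa^T$, with $a=Y_\De^Tv$, and
$\det M'/\det M''=1-z\,a\cdot M''^{-1}a$ has modulus at most $1+2|z|$.

The second is that a holomorphic function $G$ of $A_\De$ with $\re G\ge0$
satisfies
\begin{equation}\label{har}
|G(A)-G(0)|\le K(1+|z|)^2\re G(0).
\end{equation}
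To see this, put $\zeta_0=z/(z+4\ep)$. Then $|\zeta_0|\ge\frac13$ and
$1-|\zeta_0|\ge(1+|z|)^{-2}/K$. The map
$$\zeta\mapsto-\ep q\,\frac\zeta{\zeta_0}+\frac{4\ep\zeta}{1-\zeta}\,vv^T$$
sends the unit disc into our domain, $0$ to $0$, and $\zeta_0$ to $A$. Now
apply Carath\'eodory's inequality
$|h(\zeta)-h(0)|\le2|\zeta|(1-|\zeta|)^{-1}\re h(0)$, valid when $\re h\ge0$
on the disc.

For a set $X$ of cubes, let $I_X$ denote integration of each $A_\De$,
$\De\in X$, against $\delta_0+t_\De\nu$. We claim that, for all values of the
remaining variables, $I_Xw\ne0$ and
$$\re\frac{I_X(gw)}{I_Xw}\ge0\quad\hbox{for every bounded holomorphic $g$ with }
\re g\ge0 .$$
Applied to $\sup|g|-e^{i\vartheta}g$, the claim gives
$|I_X(gw)/I_Xw|\le\sup|g|$ for every bounded holomorphic $g$.

The claim is trivial for $X=\emptyset$. Assume it for $X$, and let
$\De\notin X$. Regard $W=I_Xw$ and $G=I_X(gw)/W$ as functions of $A_\De$. The
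quotient $W(A)/W(0)$ is the normalized $I_X$ average, at $A_\De=0$, of the
ratio in (\ref{ratio}). By the induction hypothesis it obeys the same bound.
So $d\sigma=t_\De W(A)W(0)^{-1}d\nu$ has $\int(1+|z|)^2d|\sigma|$ as small as
we wish, by Lemma 5. Hence $I_{X\cup\{\De\}}w=W(0)(1+\int d\sigma)\ne0$, and
$$\frac{I_{X\cup\{\De\}}(gw)}{I_{X\cup\{\De\}}w}
=G(0)+\frac{\int(G(A)-G(0))\,d\sigma}{1+\int d\sigma}.$$
By (\ref{har}) the last term has modulus at most $\re G(0)$. This proves the
claim. Taking for $X$ all the cubes, and $g=g_O$, gives the lemma.\eop

We now let $J\to\infty$. Numerator and denominator converge by dominated
convergence, and the denominator equals one at $t=0$. By Hurwitz's theorem
Lemma 6 remains true. Expanding $S(t)$ in homogeneous polynomials and using
Cauchy's estimate, we obtain the single series
\begin{equation}\label{ser}
S_\La=\sum_{l\ge0}S_l(1_\La),\qquad
|S_l(t)|\le(n-1)!!\,(2c_0)^{n/2}\,2^{-l}\quad\hbox{for }\sup|t_\De|\le1 .
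\end{equation}
Its terms converge without any decay, by the following form of a theorem of
Bogdanowicz and Pe\l czy\'nski [17].

\begin{lemma}
Let $Q$ be a homogeneous polynomial on finitely supported sequences, bounded
on the ball $\sup|t_\De|\le1$. For each $\eta>0$ there is a finite set $X$
such that $|Q(t)-Q(t')|\le\eta$ whenever $t,t'$ are in the ball and agree on
$X$.
\end{lemma}

\pf We use induction on the degree, degree zero being trivial. All sequences
below are in the ball. Each partial derivative of $Q$ is bounded there, and so
has the stated property. Integrating finitely many of them, we find for each
finite $X$ a finite $X'\supset X$ such that
$$|Q(a+t)-Q(t)-Q(a+t')+Q(t')|\le\eta/4$$
if $a$ is supported in $X$, and $t,t'$ vanish on $X$ and agree on $X'$.

Suppose the conclusion fails for $\eta$. This inequality then provides, off
any finite set, a sequence $t$ with $|Q(t)|\ge3\eta/8$. After multiplying $t$
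by a phase, $Q(t)\ge3\eta/8$. Given any $a$, with support $X$, choose such a
$t$ off $X'$ and take $t'=0$. We get $\re Q(a+t)\ge\re Q(a)+\eta/8$. Iterating
contradicts boundedness.\eop

Thus each $S_l(1_\La)$ converges as $\La\nearrow\RR^d$, and so does
(\ref{ser}). The limit is holomorphic in $\la$ by Vitali's theorem. This
proves Theorem 3(b).

\section{The counterexamples}

\pf[Proof of Theorem 4(a)] Fix $\la^{-1/2}<a<1$, and $\psi\in C_c^\infty$ with
$\|\psi\|_2=1$. We take $\phi=\sum_k\xi_kf_k$, with independent standard
Gaussians $\xi_k$ and
$$f_k=aL_k^{-d/2}(\psi_k+\theta_k).$$
Here $\psi_k$ is a translate of $\psi(\cdot/L_k)$, and these functions have
supports disjoint from each other and from the unit ball. The function
$\theta_k$ is smooth and supported in that ball, with $0\le\theta_k\le1$ and
$\theta_k(0)=1$. If $L_k$ grows fast enough, $C$ is smooth, $c_0<\infty$ and
$c_1\le1$.

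Let $\phi_k$ be the sum of the first $k$ terms. Let $s_k$ be the value of
$S_\La(0,0)$ for this field, when $\La$ contains its support. In the variable
$\tau=aL_k^{-d/2}\xi_k$, the only factor of the weight which depends on $L_k$
is
$$\exp\Big(-L_k^d\Big[\tfrac12(a^{-2}-\la)\tau^2+\la\tau^4\int\psi^4\Big]\Big).$$
As $L_k\to\infty$ it concentrates $\tau$ at two points $\pm\tau_0\ne0$. By
symmetry, $s_k$ tends to the mean of $(\phi_{k-1}(0)+\tau_0)^2$ under the
weight $\exp(-\la\int P(\phi_{k-1}+\tau_0\theta_k))$. This mean tends to
$s_{k-1}+\tau_0^2$ as the support of $\theta_k$ shrinks. Choosing first
$\theta_k$ and then $L_k$, we ensure $s_k\ge s_{k-1}+\tau_0^2/2$.

Take cubes $\La_k\nearrow\RR^d$ containing the support of $\phi_k$. Place the
later $\psi_j$ outside $\La_k$, and take the later $L_j$ so large that
together they change $S_{\La_k}(0,0)$ by at most one. Then
$S_{\La_k}(0,0)\to\infty$.\eop

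\pf[Proof of Theorem 4(b) and (c)] Let $P=x^{2m}$, with $m=3$ or $2$. We build
a chain of regions, each of which gives a mass to the preceding one. Let $G$
be a standard Gaussian, and choose $\chi\in C_c^\infty(]0,1[^d)$ with
$\EE\int P''(G\chi)=3/2$. For $0<s\le1$ and a continuous function $a$ on the
unit cube, put
$$\Psi_s(a)=-\log\EE\exp\Big(-\ell^d\int_{[0,1]^d}P(a+\sqrt s\,G\chi)\Big).$$
This function of $a$ is smooth and even, and it is convex by Pr\'ekopa's
theorem. Let $\ell^dz(s)$ be its second derivative at zero in the direction of
the constant $1$. Differentiation shows that $z(s)/s^{m-1}\to3/2$ as
$\ell\to0$, uniformly in $s$. Fix $\ell$ so that
$s^{m-1}\le z(s)\le2s^{m-1}$.

Let $D_0,D_1,\dots$ be disjoint cubes, $D_k$ being made of $n_k$ cells of side
$\ell$, with $n_0=1$. Let $\chi_{k,i}$ be the rescaled copy of $\chi$ in the
$i$-th cell. Choose $n_k$ orthonormal functions in $C_c^\infty(]0,1[^d)$, and
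dilate them to orthonormal functions $g_{k,i}$ on $D_{k+1}$, whose side $L$
will be large. With independent standard Gaussians $\xi_{k,i}$, set
$$\phi=\sum_{k,i}\xi_{k,i}\big(\chi_{k,i}+\sqrt{h_k}\,g_{k,i}\big),\qquad
h_k=32\ \ (m=3),\qquad h_k=4^{k+2}\ \ (m=2).$$
If the sides grow fast enough, then $c_0<\infty$. For $m=3$ the map from the
coefficients to $\phi$ is then bounded from $\ell^2$ to $H^r$, which gives
(\ref{H}) and (S). For $m=2$ we have $c_1=\infty$.

Let $\gamma_s$ be the law of independent centered Gaussians of variance $s$.
For a law $\pi$ of the vector $\xi_{k+1}$, define a law of $\xi_k$ by
$$T_k\pi(d\xi_k)\ \propto\ \gamma_1(d\xi_k)\int\pi(d\xi_{k+1})\,
e^{-\int_{D_{k+1}}P(\phi)} .$$
For $\pi=\gamma_s$ the integral factorizes over the cells. Up to a constant it
equals $\exp(-\sum_{\rm cells}[\Psi_s(a)-\Psi_s(0)])\le1$, where
$a=\sqrt{h_k}\sum_i\xi_{k,i}g_{k,i}$ is read in each cell. For fixed $\xi_k$,
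$a$ is $O(L^{-d/2})$ and varies by $O(L^{-d/2-1})$ in a cell. By Taylor's
formula the sum tends to $\frac12h_kz(s)|\xi_k|^2$ as $L\to\infty$. Hence, in
total variation and uniformly in $s$,
$$T_k\gamma_s\to\gamma_{\Phi_k(s)},\qquad\Phi_k(s)=\frac1{1+h_kz(s)} .$$
For fixed $L$, the map $T_k$ is continuous in total variation at $\gamma_s$,
uniformly in $s$. Indeed its kernel is at most one and its normalization is
bounded below. Given $\ep_k>0$, we can thus choose $L$ and then $\ep_{k+1}>0$
so that $\|\pi-\gamma_s\|\le\ep_{k+1}$ implies
$\|T_k\pi-\gamma_{\Phi_k(s)}\|\le\ep_k$ for all $s$.

Arrange the $D_k$ so that there are cubes $\La_N\nearrow\RR^d$ containing
$D_0,\dots,D_N$ and meeting no later $D_k$. In the volume $\La_N$, the law of
$\xi_0$ is proportional to
$e^{-\int_{D_0}P(\phi)}\,T_0\cdots T_{N-1}\gamma_1$. The last factor is within
$\ep_0$ of $\gamma_{s_N}$, where $s_N=\Phi_0\circ\cdots\circ\Phi_{N-1}(1)$.

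For $m=3$, $s\ge\frac12$ implies $\Phi_k(s)\le\frac18$, and $s\le\frac18$
implies $\Phi_k(s)\ge\frac12$. For $m=2$, $s\ge\frac12$ implies
$\Phi_k(s)\le2/h_k$, and $s\le2/h_k$ implies $\Phi_{k-1}(s)\ge\frac12$. In
both cases $s_N\ge\frac12$ for even $N$ and $s_N\le\frac18$ for odd $N$.

The second moment of $\xi_0$ under the normalized weight
$e^{-\int_{D_0}P(\phi)}\gamma_s$ is strictly increasing in $s$. It is stable
under small changes of $\gamma_s$ in total variation, because
$\xi_0^2e^{-\int_{D_0}P(\phi)}$ is bounded. So for small $\ep_0$,
$S_{\La_N}(x,x)$ oscillates at any point where $\chi_{0,1}(x)\ne0$.\eop

\pf[Proof of Theorem 4(d)] The even functions $0\le\hat C\le1_{|p|\le1}$ form
a complete metric space $X$ for the $L^1$ distance. The interacting measure is
Gaussian, with mean
$$S_\La(x)=-2\la\,(Cg_\La)(x),\qquad
g_\La=(1+2\la1_\La C1_\La)^{-1}1_\La .$$
So $S_\La(0)$ is continuous on $X$. Suppose that it converges along all
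sequences of lattice cubes $\La\nearrow\RR^d$, for every element of $X$. By
Baire's theorem the limit has a point of continuity.

Let $\hat C$ be smooth, with $\hat C(0)=h$. Then $(C-h)1_\La$, and hence
$g_\La-(1+2\la h)^{-1}1_\La$, have $L^2$ norm $o(|\La|^{1/2})$. The support of
$\hat C$ gives $\sum_{x\in\mathbb Z^d}|Cg(x)|^2\le\|g\|_2^2$. Thus $S_\La(x)$
is close to $-2\la h/(1+2\la h)$ at most lattice points of a large cube.
Translating the cubes, we see that this number is the limit. Smooth functions
with $h=0$ are dense in $X$, and so are those with $h=1$. The limit is
therefore nowhere continuous, a contradiction.\eop

\pf[Proof of the last assertion of Theorem 4] Let $C$ be a Schwartz covariance
with $\hat C(0)=c_1=1$, and let $C_\ep(x)=\ep^dC(\ep x)$. Consider
$p_\ep=|\La|^{-1}\log Z(\La)$ for $C_\ep$, in a cube whose side is much larger
than $1/\ep$. Since $c_0\to0$, the bound (\ref{bound}) gives $p_\ep\to0$ on
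$]0,1[$. For $\la>1$, translate the field by $\tau C_\ep1_\La$ and use Jensen's
inequality. This gives
$$\liminf_{\ep\to0}p_\ep\ge\tfrac12(\la-1)\tau^2-\la\tau^4>0
\quad\hbox{for small }\tau>0 .$$
Suppose that all these partition functions were zero-free in a small disc
centered at $1$. There the $p_\ep$ would be holomorphic, with
$\re p_\ep\le\re\la/16$ because $P\ge-1/16$. Vitali's theorem, applied to
$e^{p_\ep}$, would force $p_\ep\to0$ for real $\la>1$ in the disc, a
contradiction.\eop

\end{document}
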